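\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theoA}{Theorem \ref{overlap}}
\newtheorem*{theoB}{Theorem \ref{universal}}
\newtheorem*{theoC}{Theorem \ref{lefschetz}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\Gin}{\mathrm{Gin}}
\newcommand{\spa}{\mathrm{span}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}
\title[Algebraic shifting of joins]{Betti numbers and universality of the
exterior algebraic shifting of joins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\sigma$ and $\tau$ be shifted simplicial complexes and $\Delta(\sigma*\tau)$
the exterior algebraic shifted complex of their join.
We give a combinatorial formula, independent of the field,
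for all graded Betti numbers of $\Delta(\sigma*\tau)$.
In contrast, we prove that the complex itself is universal:
the algebraic shifting of an arbitrary simplicial complex can be read off from
$\Delta(\sigma*\tau)$ for explicit shifted complexes $\sigma$ and $\tau$.
In particular, $\Delta(\sigma*\tau)$ can depend on the characteristic.
As an application of the formula, we show that the Kalai--Sarkaria condition
for exterior shifting is preserved by joins over every infinite field.
\end{abstract}

\section*{Introduction}

A simplicial complex on $[n]=\{1,\dots,n\}$ is \textit{shifted}
if a face remains a face when one of its elements is replaced by a smaller
number not in it.
Kalai's exterior algebraic shifting \cite{K} turns any complex $\sigma$
into a shifted complex $\Delta(\sigma)$ with the same face numbers and the same homology.
The shifting of a disjoint union is completely understood.
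Nevo \cite{N} proved that it depends only on the shiftings of the two parts,
and gave a combinatorial rule for it.

First, we recall what is known for the join $\sigma*\tau$.
Kalai expected $\Delta(\sigma*\tau)$ to equal $\Delta(\Delta(\sigma)*\Delta(\tau))$.
Nevo \cite{N} disproved this,
and Murai \cite{M} showed that an inequality survives (Theorem \ref{murai} below).
These results compare $\Delta(\sigma*\tau)$ with the shifting of a join of two
shifted complexes, but they do not say what the latter is.
That is the subject of this paper.

For a complex $\Gamma$, let $\nu_{k,j}(\Gamma)$ be the number of $j$-element faces
of $\Gamma$ which are disjoint from $[k]$.
If $\Gamma$ is shifted, then these numbers carry the same information
as the graded Betti numbers of its Stanley--Reisner ideal.
Nevo \cite[Theorem 1.3]{N} computed $\nu_{k,j}(\Delta(\sigma*\tau))$
for the faces of maximal dimension.
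For shifted factors we compute it in every dimension.

\begin{theoA}
Let $\sigma$ and $\tau$ be shifted complexes.
Then $\nu_{k,j}(\Delta(\sigma*\tau))$ is the number of pairs
$(S,R)\in\sigma\times\tau$ such that
$$S\cap[k]=\{k+1-i: i\in R\cap[k]\}
\quad\mbox{and}\quad |S|+|R|-|S\cap[k]|=j.$$
\end{theoA}

One may hope to refine this to a rule for the whole complex,
as for disjoint unions.
Our main result says that such a rule would compute every algebraic shifting.
We write $[p,q]=\{p,p+1,\dots,q\}$ and $S+k=\{s+k:s\in S\}$.

\begin{theoB}
Let $\rho$ be a simplicial complex on $[r]$ of dimension $c-1\geq0$.
Set $d=rc$ and $N=d+r$.
There are shifted complexes $\sigma$ and $\tau$ on $[N]$, independent of the field,
such that for all $S\subset[r]$ with $|S|\leq c$,
$$S\in\Delta(\rho)\ \Longleftrightarrow\
[N+1,N+d-|S|]\cup(S+N+d)\in\Delta(\sigma*\tau).$$
As a shifted complex, $\tau$ is generated by one set,
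and $\sigma$ by one set for each facet of $\rho$.
\end{theoB}

Next, we consider the Lefschetz property.
Kalai and Sarkaria conjectured that the shifting of a $(d-1)$-sphere
is contained in the shifting of the boundary of a cyclic $d$-polytope
(see \cite{K,BN}).
This condition forbids certain explicit faces,
and we call a complex \textit{$d$-Lefschetz} if its exterior shifting has none of them
(Definition \ref{deflef}).
For symmetric shifting the condition is the strong Lefschetz property.
Babson and Nevo \cite{BN} proved that joins preserve that property
in characteristic $0$, and asked about other characteristics.
We prove the exterior counterpart over every infinite field.

\begin{theoC}
If $\sigma$ is $d$-Lefschetz and $\tau$ is $d'$-Lefschetz,
then $\sigma*\tau$ is $(d+d')$-Lefschetz.
\end{theoC}

Three ideas come from earlier work.
Theorem \ref{overlap} rests on the fact that two general flags are opposite,
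which Caviglia and Murai \cite{CM} used for general intersections
of ideals in a polynomial ring.
The auxiliary complex in the proof of Theorem \ref{universal} is the Bier ball
of a multicomplex \cite{M3}.
Testing the strong Lefschetz property on joins with boundaries of simplices
was proposed in \cite[\S4]{BN}.

In \S1 we describe general linear sections of generic initial ideals.
Theorem \ref{overlap} and the formula for Betti numbers are proved in \S2,
Theorem \ref{universal} in \S3, and Theorem \ref{lefschetz} in \S4.

\section{Generic initial ideals and general sections}

Fix an infinite field $K$.
Let $V$ be a $K$-vector space with basis $e_1,\dots,e_n$, and let $E=\ext V$.
For a complex $\sigma$ on $[n]$, let $J_\sigma\subset E$ be the ideal spanned by
the monomials $e_S$ with $S\notin\sigma$.
Elements of $[n]$ are not required to be vertices of $\sigma$.

We use two orders on sets of the same size.
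We write $S\prec R$ if the least element of the symmetric difference lies in $S$.
We write $S\leq R$ if, for each $i$, the $i$th smallest element of $S$
is at most that of $R$.
A complex is shifted if and only if it is closed downwards under $\leq$.
The order $\leq$ is reversed by taking complements in $[n]$,
and also by the reflection $i\mapsto n+1-i$.

Let $J\subset E$ be a graded ideal and $\theta=(\theta_1,\dots,\theta_n)$
a basis of $V$. Set
$$\Gamma_\theta(J)=\{S\subset[n]:\
\theta_S\notin J+\spa\{\theta_R: R\prec S\}\}.$$
On a nonempty Zariski open set of bases, $\Gamma_\theta(J)$ is a constant shifted
complex $\Delta(J)$, whose face ideal is the generic initial ideal $\Gin(J)$
\cite{AHH,K}.
By definition $\Delta(\sigma)=\Delta(J_\sigma)$.
Note that $\Delta(J)$ is unchanged by automorphisms of $V$,
and that its $j$-element faces depend only on $J_j$.
Also, $\Delta(\sigma)$ does not change if we enlarge the ground set.

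Let $\mathcal L$ be an initial segment of the $j$-subsets of $[n]$ for $\prec$.
The definition and the semicontinuity of ranks give
\begin{equation}\label{segment}
|\{S\in\Delta(J)\setminus\mathcal L:\ |S|=j\}|
=\min_\theta\dim_K\frac{E_j}{J_j+\spa\{\theta_R:R\in\mathcal L\}}.
\end{equation}
The minimum is over all sequences $\theta_1,\dots,\theta_n\in V$,
and it is attained by a general one.

For a linear map $\pi:V\to W$, let $\pi J$ be the ideal of $\ext W$
generated by the image of $J$.
The next lemma is a form of a standard property of the reverse lexicographic order.

\begin{lemma}\label{section}
Let $\dim W=n-k$. For a general linear map $\pi:V\to W$, one has
$$\{S\in\Delta(J):S\cap[k]=\emptyset\}=\{S+k:S\in\Delta(\pi J)\}.$$
Moreover, $\nu_{k,j}(\Delta(J))=\min_\pi\dim_K(\ext W/\pi J)_j$,
where $\pi$ runs over all linear maps $V\to W$.
\end{lemma}

\begin{proof}
Fix a basis $w$ of $W$.
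A basis $\theta$ of $V$ defines a map $\pi$ by $\pi(\theta_i)=0$ for $i\leq k$
and $\pi(\theta_{k+i})=w_i$.
The sets meeting $[k]$ precede the other sets,
and their monomials span the kernel of $E\to\ext W$.
Thus the members of $\Gamma_\theta(J)$ disjoint from $[k]$ are the sets $S+k$
with $S\in\Gamma_w(\pi J)$.

The matrix of $\pi$ consists of $n-k$ rows of the inverse matrix of $\theta$.
So there is a nonempty open set $O$ of maps $\pi$ for which $\Gamma_w(\pi J)+k$
is the left-hand side of the first formula.
If $\pi\in O$, then $g\pi\in O$ for general $g\in GL(W)$.
Hence $\Gamma_w(\pi J)=\Delta(\pi J)$.
The last assertion follows by semicontinuity.
\end{proof}

We will quote two results.
The first is obtained by applying \cite[Corollary 3.2]{M} to the initial segment
of sets meeting $[k]$, and using that shifting preserves face numbers.

\begin{theorem}[Murai]\label{murai}
For all complexes $\sigma,\tau$ and all $k,j$, one has
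$$\nu_{k,j}(\Delta(\sigma*\tau))\leq
\nu_{k,j}(\Delta(\Delta(\sigma)*\Delta(\tau))).$$
\end{theorem}

\begin{theorem}[Kalai; see \cite{K,AH}]\label{pure}
If $\sigma$ is Cohen--Macaulay over $K$, for instance pure and shellable,
then $\Delta(\sigma)$ is pure.
\end{theorem}

\section{Betti numbers of the shifted join}

Let $\sigma$ be a complex on $[a]$ and $\tau$ a complex on $[b]$.
Their join is formed on disjoint copies of these sets.
Its face ideal is generated by $J_\sigma$ and $J_\tau$ in $\ext(V_1\oplus V_2)$,
where $V_1$ has basis $e_1,\dots,e_a$ and $V_2$ has basis $e'_1,\dots,e'_b$.

\begin{definition}
Let $0\leq k\leq a+b$ and $N=a+b-k$.
The \textit{$k$th overlap} $\sigma*_k\tau$ is the complex of all $T\subset[N]$
such that
$$\{a+1-p:\ p\in T,\ p\leq a\}\in\sigma
\quad\mbox{and}\quad
\{p-N+b:\ p\in T,\ p>N-b\}\in\tau.$$
\end{definition}

Thus $\sigma*_0\tau$ is the join.
In general, the vertex $i$ of $\sigma$ is identified with the vertex $k+1-i$ of $\tau$.

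\begin{lemma}\label{flags}
If $\sigma$ and $\tau$ are shifted, then
$$\{S\in\Delta(\sigma*\tau):S\cap[k]=\emptyset\}
=\{S+k:S\in\Delta(\sigma*_k\tau)\}.$$
\end{lemma}

\begin{proof}
Let $\pi:V_1\oplus V_2\to W$ be general, with $\dim W=N$.
By Lemma \ref{section}, it is enough to find a basis of $W$ in which
$\pi J_{\sigma*\tau}$ is the face ideal of $\sigma*_k\tau$.

For $p\leq\min(a,N)$, let $A_p$ be the image of
$\spa\{e_{a+1-p},\dots,e_a\}$.
For $q\leq\min(b,N)$, let $B_q$ be the image of
$\spa\{e'_{b+1-q},\dots,e'_b\}$.
Any $N$ of the vectors $\pi(e_i),\pi(e'_i)$ are independent.
Hence $\dim A_p=p$, $\dim B_q=q$, and $A_p\cap B_q=0$ when $p+q\leq N$.

First, we choose vectors $u_1,\dots,u_N$.
If $p\leq N-b$, let $u_p=\pi(e_{a+1-p})$.
If $p>a$, let $u_p=\pi(e'_{p-N+b})$.
Otherwise $A_p\cap B_{N+1-p}$ is a line which lies neither in $A_{p-1}$
nor in $B_{N-p}$, and we let $u_p$ span it.
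By induction,
$$A_p=\spa\{u_1,\dots,u_p\}\quad\mbox{and}\quad
B_q=\spa\{u_{N+1-q},\dots,u_N\}.$$
Either $A_N=W$ or $A_a\oplus B_{N-a}=W$, so the $u_p$ form a basis.

Second, we change the basis of $V_1$.
For $p\leq\min(a,N)$, let $g(e_{a+1-p})$ be the preimage of $u_p$
in $\spa\{e_{a+1-p},\dots,e_a\}$.
Its coefficient of $e_{a+1-p}$ is nonzero, because $u_p\notin A_{p-1}$.
For $i\leq a-N$, choose $g(e_i)\in e_i+\spa\{e_{a+1-N},\dots,e_a\}$
in the kernel of $\pi$.
Then $g$ is a triangular automorphism of $V_1$,
and $g(e_S)$ is a combination of monomials $e_R$ with $R\geq S$.
Since $\sigma$ is shifted, $g(J_\sigma)=J_\sigma$.
The map $\pi g$ sends $e_{a+1-p}$ to $u_p$ and the remaining $e_i$ to $0$.
So $\pi J_\sigma$ is spanned by the $u_T$ for which $T$ violates
the first condition in the definition of $\sigma*_k\tau$.
In the same way, $\pi J_\tau$ is spanned by those violating the second condition.
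\end{proof}

\begin{theorem}\label{overlap}
Let $\sigma$ and $\tau$ be shifted complexes.
Then $\nu_{k,j}(\Delta(\sigma*\tau))$ is the number of pairs
$(S,R)\in\sigma\times\tau$ such that
$$S\cap[k]=\{k+1-i: i\in R\cap[k]\}
\quad\mbox{and}\quad |S|+|R|-|S\cap[k]|=j.$$
\end{theorem}

\begin{proof}
Enlarging the ground sets, we may assume $a,b\geq k$.
By Lemma \ref{flags}, we must count the $j$-element faces $T$ of $\sigma*_k\tau$.
Let $S\in\sigma$ and $R\in\tau$ be the two sets attached to $T$ in the definition.
An element $p\leq a-k$ of $T$ gives an element of $S\setminus[k]$,
and an element $p>a$ gives an element of $R\setminus[k]$.
An element $p\in[a-k+1,a]$ gives both $i=a+1-p\in S\cap[k]$
and $k+1-i\in R\cap[k]$.
Hence $T\mapsto(S,R)$ is the required bijection.
\end{proof}

Let $I_\Gamma\subset K[x_1,\dots,x_n]$ be the Stanley--Reisner ideal of
a complex $\Gamma$ on $[n]$.
We set $\binom mi=0$ whenever $m<i$.

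\begin{cor}\label{betti}
Let $\sigma$ and $\tau$ be shifted, let $n=a+b$,
and let $\nu_{k,j}$ be the number of pairs in Theorem \ref{overlap}. Then
\begin{equation}\label{formula}
\beta_{i,i+j}(I_{\Delta(\sigma*\tau)})
=\sum_{k=1}^n(\nu_{k,j-1}+\nu_{k,j}-\nu_{k-1,j})\binom{n+1-k-j}{i}.
\end{equation}
For arbitrary $\sigma$ and $\tau$, the right-hand side computed from
$\Delta(\sigma)$ and $\Delta(\tau)$ is an upper bound for the left-hand side.
\end{cor}

\begin{proof}
Let $\Gamma$ be any shifted complex on $[n]$, and let $|S|=j$ and $\min S=k$.
Then $S$ is a minimal nonface if and only if
$S\setminus\{k\}\in\Gamma$ and $S\notin\Gamma$.
The number of such sets is
$\nu_{k,j-1}(\Gamma)-(\nu_{k-1,j}(\Gamma)-\nu_{k,j}(\Gamma))$.
By the Aramova--Herzog--Hibi formula \cite{AHH2},
each of them contributes $\binom{n+1-k-j}{i}$ to $\beta_{i,i+j}(I_\Gamma)$.
So (\ref{formula}) holds for $\Gamma$ with $\nu=\nu(\Gamma)$,
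and Theorem \ref{overlap} gives the first assertion.

After collecting terms in (\ref{formula}), all $\nu_{k,j-1}$ and $\nu_{k,j}$
with $k\geq1$ have nonnegative coefficients.
The number $\nu_{0,j}$ is a face number of the join.
So the second assertion follows from Theorem \ref{murai}.
\end{proof}

\section{Universality of the shifted join}

The shifted complex \textit{generated} by a family of $d$-sets
is the complex whose facets are the $d$-sets that are $\leq$ some member of the family.

\begin{theorem}\label{universal}
Let $\rho$ be a simplicial complex on $[r]$ of dimension $c-1\geq0$.
Set $d=rc$ and $N=d+r$.
There are shifted complexes $\sigma$ and $\tau$ on $[N]$, independent of the field,
such that for all $S\subset[r]$ with $|S|\leq c$,
$$S\in\Delta(\rho)\ \Longleftrightarrow\
[N+1,N+d-|S|]\cup(S+N+d)\in\Delta(\sigma*\tau).$$
As a shifted complex, $\tau$ is generated by one set,
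and $\sigma$ by one set for each facet of $\rho$.
\end{theorem}

\begin{proof}
Identify $[N]$ with $[r]\times[0,c]$, ordered lexicographically.
For $\alpha\in[0,c]^r$, set
$$C_\alpha=\{(i,\alpha_i):i\in[r]\}\quad\mbox{and}\quad
F_\alpha=[N]\setminus C_\alpha,$$
so that $|F_\alpha|=d$.
Let $P$ be the set of all $\alpha$ with $\{i:\alpha_i>0\}\in\rho$.
It is closed downwards in the componentwise order.
Let $B$ be the complex with facets $F_\alpha$, $\alpha\in P$.
We will pass from $\rho$ to the small faces of $B$,
from these to the facets of $B$, and from the facets to a join.

First, we claim that for $|S|\leq c$,
\begin{equation}\label{stepone}
S\in\Delta(\rho)\ \Longleftrightarrow\ S+d\in\Delta(B).
\end{equation}
Let $G\subset[N]$ with $|G|\leq c$.
If $(i,0)\in G$, then some $(i,l)$ with $l>0$ is not in $G$.
Hence $G$ is disjoint from some $C_\alpha$ with $\alpha\in P$
if and only if $\{i:(i,0)\in G\}\in\rho$.
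Thus $B$ has the same faces of size at most $c$ as the join $B'$ of $\rho$,
placed on the vertices $(i,0)$, with the full simplex on the other $d$ vertices.
A general map $\pi$ to an $r$-dimensional space is an isomorphism
on the span of the variables $e_{(i,0)}$.
So $\pi J_{B'}$ is a copy of $J_\rho$,
and Lemma \ref{section} with $k=d$ gives (\ref{stepone}).

Second, we claim that
\begin{equation}\label{steptwo}
S+d\in\Delta(B)\ \Longleftrightarrow\ [d-|S|]\cup(S+d)\in\Delta(B).
\end{equation}
Order $P$ by a linear extension, and let
$R_\alpha=\{(i,l):l<\alpha_i\}\subset F_\alpha$.
Let $G\subset F_\alpha$.
If $G$ misses some $(i,l)\in R_\alpha$, then lowering $\alpha_i$ to $l$
gives an earlier facet containing $G$.
If $R_\alpha\subset G\subset F_\gamma$, then $\gamma\geq\alpha$,
so $F_\gamma$ is not earlier.
Hence $B$ is shellable, and $\Delta(B)$ is pure of dimension $d-1$
by Theorem \ref{pure}.
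So a face $S+d$ lies in a $d$-element face.
Since $\Delta(B)$ is shifted, the added elements may be replaced by $[d-|S|]$.
This proves (\ref{steptwo}).

Finally, we construct $\sigma$ and $\tau$.
Write $T^*=\{N+1-p:p\in T\}$.
Let $\tau$ be the shifted complex generated by $F_{(0,\dots,0)}$.
Let $\sigma$ be the shifted complex generated by the sets $F_\alpha^*$,
where $\alpha$ runs over the maximal elements of $P$.
These elements are $c$ times the characteristic vectors of the facets of $\rho$.

With $a=b=k=N$, the overlap $\sigma*_N\tau$ consists of the sets $T\subset[N]$
with $T^*\in\sigma$ and $T\in\tau$.
A $d$-set $T$ has this property if and only if
$F_\alpha\leq T\leq F_{(0,\dots,0)}$ for some maximal $\alpha\in P$, that is,
$$C_{(0,\dots,0)}\leq[N]\setminus T\leq C_\alpha.$$
This says that the $i$th element of $[N]\setminus T$ is $(i,\gamma_i)$
with $0\leq\gamma_i\leq\alpha_i$, for every $i$.
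Therefore the $d$-element faces of $\sigma*_N\tau$ are exactly the facets of $B$,
and the shiftings of these two complexes have the same $d$-element faces.
By Lemma \ref{flags}, a $d$-set $T\subset[N]$ belongs to $\Delta(B)$
if and only if $T+N\in\Delta(\sigma*\tau)$.
Together with (\ref{stepone}) and (\ref{steptwo}), this proves the theorem.
\end{proof}

\begin{cor}\label{char}
\begin{itemize}
\item[(i)] For every prime $p$ there are shifted complexes $\sigma$ and $\tau$
such that $\Delta(\sigma*\tau)$ in characteristic $p$ differs from
$\Delta(\sigma*\tau)$ in characteristic $0$.
\item[(ii)] Deciding whether a set belongs to $\Delta(\rho)$,
for a complex $\rho$ given by its facets,
reduces in polynomial time to the same problem for a join of two shifted complexes
given by generators.
\end{itemize}
\end{cor}

\begin{proof}
For (i), take $\rho$ with $p$-torsion in its integral homology.
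Since $\Delta(\rho)$ determines the homology of $\rho$ over $K$ \cite{K},
it differs in the two characteristics.
For (ii), note that $N\leq r(r+1)$, that the generators are explicit,
and that $\Delta(\rho)$ has no face of size greater than $c$.
\end{proof}

\section{The Lefschetz property of joins}

\begin{definition}\label{deflef}
Let $d\geq0$.
A complex $\sigma$ is \textit{$d$-Lefschetz} if $\Delta(\sigma)$ contains none of the sets
$$T^d_j=[d+2-j,d+2]\setminus\{j+1\},\qquad d/2<j\leq d+1.$$
\end{definition}

Since $T^d_{d+1}=[d+1]$, such a complex has dimension at most $d-1$.
For a Cohen--Macaulay complex of dimension $d-1$,
this is the Kalai--Sarkaria condition (see \cite[\S3]{BN}).
The set $T^d_j$ is the least $j$-set for $\leq$ which is disjoint from $[d+1-j]$
and does not contain $[d+2-j,j+1]$.
Hence $T^d_j\notin\Delta(\sigma)$ is equivalent to the following condition:
\begin{equation}\label{L}
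S\in\Delta(\sigma),\ |S|=j,\ S\cap[d+1-j]=\emptyset
\ \Longrightarrow\ [d+2-j,j+1]\subset S.
\end{equation}
We say that $\sigma$ has \textit{property $W_j$} if $\nu_{j+1,j}(\Delta(\sigma))=0$.
This is (\ref{L}) for $d=2j-1$, and it is the exterior weak Lefschetz property.

\begin{lemma}\label{gaps}
Let $\sigma$ be $d$-Lefschetz, $S\in\Delta(\sigma)$ and $t=d-|S|$.
Let $x$ and $y$ be the $(t+1)$st and $(t+2)$nd positive integers not in $S$.
Then $x+y\geq d+3$.
\end{lemma}

\begin{proof}
The face $S'=S\setminus[x]$ has $j=|S|-(x-t-1)=d+1-x$ elements.
If $j\leq d/2$, then $x+y\geq2x+1\geq d+3$.
Otherwise (\ref{L}) applies to $S'$ and gives $[x+1,j+1]\subset S$.
Thus $y\geq j+2=d+3-x$.
\end{proof}

\begin{lemma}\label{weak}
If $\sigma$ is $d$-Lefschetz, $\tau$ is $d'$-Lefschetz and $d+d'=2j-1$,
then $\sigma*\tau$ has property $W_j$.
\end{lemma}

\begin{proof}
Set $k=j+1$ and suppose the contrary.
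By Theorems \ref{murai} and \ref{overlap},
there are $S\in\Delta(\sigma)$ and $R\in\Delta(\tau)$
with $|S|+|R|-|S\cap[k]|=j$,
such that $[k]\setminus R$ is the image of $[k]\setminus S$ under $i\mapsto k+1-i$.
Let $t=d-|S|\geq0$ and $t'=d'-|R|\geq0$. Then
$$|[k]\setminus S|=k+j-|S|-|R|=t+t'+2.$$
Let $x$ and $y$ be the $(t+1)$st and $(t+2)$nd elements of $[k]\setminus S$.
Then $k+1-y$ and $k+1-x$ are the $(t'+1)$st and $(t'+2)$nd elements
of $[k]\setminus R$.
Lemma \ref{gaps} gives $x+y\geq d+3$ and $2k+2-x-y\geq d'+3$.
Adding these, we get $2j+4\geq2j+5$, a contradiction.
\end{proof}

For $s\geq0$, let $\partial_s$ be the complex of all proper subsets of $[s+1]$.

\begin{lemma}\label{test}
Let $d/2<j\leq d+1$ and $s=2j-1-d$.
For any complex $\sigma$, one has $T^d_j\notin\Delta(\sigma)$
if and only if $\sigma*\partial_s$ has property $W_j$.
\end{lemma}

\begin{proof}
We may assume that $\sigma$ is a complex on $[a]$ with $a\geq j+1$.
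Set $l=d+1-j$, so that $l+s+1=j+1$.
We apply Lemma \ref{section} to $\sigma*\partial_s$ with $k=j+1$.
Then $\dim W=a-l$, and a general $\pi$ maps $V_1$ onto $W$.
Such a map is described by a basis $\theta_1,\dots,\theta_l$
of its kernel on $V_1$, and by arbitrary vectors
$\theta_{l+1},\dots,\theta_{j+1}\in V_1$ with $\pi(e'_i)=\pi(\theta_{l+i})$.
Since $J_{\partial_s}$ is generated by $e'_1\wedge\cdots\wedge e'_{s+1}$, we have
$$\ext W/\pi J_{\sigma*\partial_s}\cong
\ext V_1/\big(J_\sigma+(\theta_1,\dots,\theta_l,\
\theta_{l+1}\wedge\cdots\wedge\theta_{j+1})\big).$$
The $j$-sets which meet $[l]$ or contain $[l+1,j+1]$
form an initial segment $\mathcal L$ for $\prec$.
Take the least possible dimension in degree $j$ on both sides.
By Lemma \ref{section} and (\ref{segment}),
$\nu_{j+1,j}(\Delta(\sigma*\partial_s))$ is the number of $j$-element faces
of $\Delta(\sigma)$ outside $\mathcal L$.
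This number is zero exactly when (\ref{L}) holds.
\end{proof}

The next lemma also follows from Murai's work on strongly edge decomposable
spheres \cite{M2}. We include a direct proof.

\begin{lemma}\label{base}
The complex $\partial_{s_1}*\partial_{s_2}$ is $(s_1+s_2)$-Lefschetz.
\end{lemma}

\begin{proof}
By Lemma \ref{test}, it suffices to prove $W_j$ for
$\partial_{s_1}*\partial_{s_2}*\partial_{s_3}$ when $s_1+s_2+s_3=2j-1$.
Its ground set has $2j+2$ elements.
So in Lemma \ref{section} the space $W$ has a basis $u_1,\dots,u_{j+1}$,
and we need one map $\pi$ for which the quotient vanishes in degree $j$.

Since $\sum_i(j-s_i)=j+1$, we can partition $[j+1]$ into sets $D_1,D_2,D_3$
with $|D_i|\leq\max(0,j-s_i)$.
If $D_i\neq\emptyset$, let $\pi$ send the $s_i+1$ variables of $\partial_{s_i}$
to distinct vectors $u_p$ with $p\notin D_i$.
Send any remaining variables to $0$.
For $q\in D_i$, the monomial $u_{[j+1]\setminus\{q\}}$ is a multiple of the image
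of the generator of $J_{\partial_{s_i}}$.
These monomials span $\ext^jW$.
\end{proof}

\begin{theorem}\label{lefschetz}
If $\sigma$ is $d$-Lefschetz and $\tau$ is $d'$-Lefschetz,
then $\sigma*\tau$ is $(d+d')$-Lefschetz.
\end{theorem}

\begin{proof}
Let $s,s'\geq0$ with $d'+s+s'=2j-1$.
By Lemmas \ref{base} and \ref{weak},
$\tau*(\partial_s*\partial_{s'})$ has property $W_j$.
Hence Lemma \ref{test} shows that $\tau*\partial_s$ is $(d'+s)$-Lefschetz
for every $s$.

Now let $d+d'+s=2j-1$.
By Lemma \ref{weak}, $\sigma*(\tau*\partial_s)$ has property $W_j$.
A second application of Lemma \ref{test} completes the proof.
\end{proof}

\begin{rem}
Theorem \ref{overlap} has no field-independent analogue for three shifted factors.
Let $\Gamma$ be a complex on $[n]$ and $\mathcal L$ an initial segment of $j$-sets.
Let $\lambda$ be the complex on $[n]$ whose minimal nonfaces are the members
of $\mathcal L$. It is shifted after reversing the order of $[n]$.
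Apply Lemma \ref{section} to $\Gamma*\lambda$ with $k=n$.
A general $\pi$ is an isomorphism on $V_1$.
So by (\ref{segment}), $\nu_{n,j}(\Delta(\Gamma*\lambda))$ is the number of
$j$-element faces of $\Delta(\Gamma)$ outside $\mathcal L$.
As $\mathcal L$ varies, these numbers determine $\Delta(\Gamma)$.
Taking $\Gamma=\sigma*\tau$ from Corollary \ref{char}(i), we see that
$\nu_{n,j}(\Delta(\sigma*\tau*\lambda))$ can depend on the characteristic.

Finally, we note what is not proved here.
Theorem \ref{lefschetz} does not prove the Kalai--Sarkaria conjecture.
Lemma \ref{test} only reduces it, over each field,
to property $W_j$ for $(2j-2)$-spheres.
The question of Babson and Nevo for face rings in positive characteristic
is not settled either, since our arguments concern the exterior algebra.
\end{rem}

\end{document}
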